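\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rc}{\operatorname{Rc}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\gb}{\bar{g}}
\newcommand{\gt}{\tilde{g}}
\newcommand{\Oc}{\mathcal{O}}

\title[The rate of convergence of the Ricci flow]{A short proof of the bound on the rate \\ of convergence of the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kotschwar showed that a normalized Ricci flow on a closed manifold is self-similar if it approaches a soliton, modulo diffeomorphisms, faster than every exponential. We give a short proof. The lower bound comes from the symmetry of the Hessian of the entropy, Taylor's theorem, and an elementary lemma on curves in a Hilbert space. No linearized operator is computed.
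\end{abstract}
\maketitle

\section{Introduction}
Let $M$ be a closed connected manifold of dimension $n$, and fix $\sigma\in\{-1,0,1\}$. The \emph{normalized Ricci flow}
\begin{equation}\label{eq:nrf}
 \frac{\partial g}{\partial t} = -2\Rc(g) - \sigma g
\end{equation}
is obtained from the Ricci flow by rescaling the metric and reparametrizing time. Its self-similar solutions come from \emph{gradient Ricci solitons}, the metrics for which
\begin{equation}\label{eq:grs}
 \Rc(g) + \nabla\nabla f + \frac{\sigma}{2}g = 0
\end{equation}
holds with some smooth function $f$. The subject of this note is the following theorem, which limits how quickly any other solution can approach a soliton.

\begin{theorem}[Kotschwar \cite{Kotschwar}]\label{thm:main}
Let $\gb$ be a metric on $M$ satisfying \eqref{eq:grs}, and let $g(t)$ be a smooth solution of \eqref{eq:nrf} on $M\times[0,\infty)$. Assume that $\phi_i^*g(t_i)\to\gb$ smoothly for some $t_i\to\infty$ and $\phi_i\in\Diff(M)$. Then one of the following holds.
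\begin{enumerate}
\item[(i)] There are $C, m>0$ such that $\|\phi_i^*g(t_i)-\gb\|_{C^2_{\gb}}\geq Ce^{-mt_i}$ for all $i$.
\item[(ii)] There is a smooth family $\Phi_t\in\Diff(M)$ with $\Phi_t^*g(t)=\gb$ for all $t\geq 0$.
\end{enumerate}
\end{theorem}

The proof below gives (i) with the $L^2$-norm in place of the $C^2$-norm.

Estimates in the opposite direction are older. \v{S}e\v{s}um \cite{Sesum} obtained exponential convergence to integrable shrinkers. Without integrability, polynomial convergence follows from the \L{}ojasiewicz--Simon inequalities of Sun--Wang \cite{SunWang} (see also Ache \cite{Ache}), Haslhofer--M\"uller \cite{HaslhoferMueller}, and Kr\"oncke \cite{Kroencke}. Analogs of Theorem \ref{thm:main} for the mean curvature flow are due to Strehlke \cite{Strehlke} and to Martin-Hagemayer--\v{S}e\v{s}um \cite{MHS}.

Kotschwar's proof has two parts. The first uses the \L{}ojasiewicz--Simon inequalities to pass to a convergent solution of the gradient flow of an entropy $\mu$. The second, which occupies most of \cite{Kotschwar}, bounds a Dirichlet quotient of the tensor $\nabla\mu$ with respect to the evolving metric. That bound rests on evolution equations for $\nabla\mu$, the curvature, and the minimizing potential, on a commutator identity, and on an eigenvalue estimate. More recently, Y. Li \cite[Theorem 1.6]{Li} has described the leading asymptotics of flows converging to a compact shrinker, using a slice gauge and a spectral decomposition. For $\sigma=-1$, his finer result also excludes super-exponential convergence.

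We keep the first part of Kotschwar's argument and replace the second. Suppose the gradient flow converges to $g_\infty$, and let $h$ be its difference from $g_\infty$. By Taylor's theorem, $h'+Ah$ is quadratically small in $h$, where $A$ is a multiple of the Hessian of $\mu$ at $g_\infty$. The quadratic bound involves derivatives of $h$, but interpolation converts it into
\begin{equation}\label{eq:idea}
 \|h'+Ah\|_{L^2}\leq K\|h\|_{L^2}^{3/2}.
\end{equation}
The operator $A$ is independent of time, and it is symmetric because it is a Hessian. These facts alone prevent $h$ from decaying faster than exponentially. We need neither a formula for $A$ nor its ellipticity, so the degeneracy caused by the diffeomorphism group does no harm and no further gauge has to be chosen. The same estimate propagates self-similarity back to $t=0$, which removes the appeal in \cite{Kotschwar} to backward uniqueness for the Ricci flow.

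The method of Dirichlet quotients that we apply to \eqref{eq:idea} is classical; see Cohen--Lees \cite{CohenLees}, Agmon--Nirenberg \cite{AgmonNirenberg}, and Bardos--Tartar \cite{BardosTartar} for lower bounds of this type, and Ghisi--Gobbino--Haraux \cite{GGH} for semilinear equations with superlinear terms. Our contribution is the observation that Theorem \ref{thm:main} reduces to \eqref{eq:idea}. Apart from standard estimates and the monotonicity and first variation of the entropy, we quote only Theorem \ref{thm:ls} below, which is also the starting point of \cite{Kotschwar}.

\section{The entropy and its gradient flow}\label{sec:entropy}
Define
\[
 \mu(g)=\inf\left\{\int_M\left(R+|\nabla f|^2-\sigma f\right)e^{-f}\,dV_g \;\middle|\; f\in C^2(M),\ \int_M e^{-f}\,dV_g=1\right\}.
\]
Up to additive constants, this is Perelman's $\mu(g,1)$ when $\sigma=-1$, his $\lambda(g)$ when $\sigma=0$, and the expander entropy at scale one when $\sigma=1$. It is invariant under diffeomorphisms and nondecreasing along \eqref{eq:nrf}; see \cite{Perelman, FIN}. A minimizer $f$ satisfies
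\begin{equation}\label{eq:el}
 2\Delta f-|\nabla f|^2+R-\sigma f=\mu(g).
\end{equation}
When the minimizer is unique, we call it $f_g$ and write
\[
 S(g)=\Rc(g)+\nabla\nabla f_g+\frac{\sigma}{2}g,\qquad
 (V,W)_g=\int_M\langle V,W\rangle_g\,e^{-f_g}\,dV_g,
\]
and $\|V\|_g=(V,V)_g^{1/2}$. From now on a soliton $\gb$ is fixed, and norms in which no metric is indicated are taken with respect to $\gb$.

\begin{theorem}[\cite{HaslhoferMueller, Kroencke, SunWang}]\label{thm:ls}
There are $k\geq 2$, $\alpha\in(0,1)$, and an open ball $U$ of metrics, centered at $\gb$ in the Banach space $X=C^{k,\alpha}(S^2T^*M)$, with the following properties.
\begin{enumerate}
\item[(a)] Each $g\in U$ has a unique minimizer $f_g$, and $g\mapsto f_g$ is an analytic map from $U$ to $C^{k,\alpha}(M)$.
\item[(b)] There are $\theta\in[1/2,1)$ and $C>0$ such that, for all smooth $g\in U$,
\begin{equation}\label{eq:ls}
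 |\mu(\gb)-\mu(g)|^{\theta}\leq C\|S(g)\|_g.
\end{equation}
\end{enumerate}
\end{theorem}

Up to scaling, this is \cite[Lemmas 2.2 and 3.1]{SunWang} for $\sigma=-1$. In the other cases $\gb$ is Einstein \cite{Ivey}, and the references are \cite[Section 2]{HaslhoferMueller} for $\sigma=0$ and \cite[Lemma 6.1 and Theorem 6.2]{Kroencke} for $\sigma=1$.\footnote{The standing assumption $n\geq3$ in \cite{Kroencke} is harmless. For a surface, apply the result to the metrics $g\oplus\gb$ on $M\times M$, whose minimizers are $f_g(x)+f_{\gb}(y)$. If $n=1$, then $\sigma=0$, the flow is static, and Theorem \ref{thm:main} is trivial.}

By (a), the maps $\mu:U\to\mathbb{R}$ and $S:U\to C^0(S^2T^*M)$ are smooth. The first variation formula \cite{Perelman, FIN} reads
\begin{equation}\label{eq:var}
 D\mu_g(h)=-(S(g),h)_g.
\end{equation}
We shrink $U$ so that, on $U$, we have $\gb/2\leq g\leq 2\gb$, the functions $f_g$ are bounded in $C^{k,\alpha}$, and $S$, $DS$, and $D^2S$ are bounded. The norms $\|\cdot\|_g$ are then uniformly equivalent to $\|\cdot\|_{L^2}$. Integrating \eqref{eq:var} along a segment gives
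\begin{equation}\label{eq:lip}
 |\mu(\gb)-\mu(g)|\leq C\|g-\gb\|_{L^2},\qquad g\in U.
\end{equation}

\subsection{The modified flow}
Let $\Oc$ be the open set of smooth metrics on $M$ that are isometric to a member of $U$. On $\Oc$, both $f_g$ and $S(g)$ are defined and commute with pull-back. While a solution $g(t)$ of \eqref{eq:nrf} stays in $\Oc$, the function $f_{g(t)}$ is smooth in space and time, by (a) and elliptic regularity for \eqref{eq:el}. If $\psi_t$ is the flow of the vector fields $-\nabla f_{g(t)}$, then $\gt(t)=\psi_t^*g(t)$ solves the \emph{modified Ricci flow}
\begin{equation}\label{eq:mrf}
 \frac{\partial\gt}{\partial t}=-2S(\gt),
\end{equation}
and $\frac{d}{dt}\mu(\gt)=2\|S(\gt)\|_{\gt}^2$ by \eqref{eq:var}.

\subsection{The gradient near a critical point}
Given $j\geq0$ and $\beta\in(0,1)$, there are $p>j$ and $C$ such that
\begin{equation}\label{eq:interp}
 \|V\|_{C^j_g}\leq C\|V\|_g^{\beta}\,\|V\|_{C^p_g}^{1-\beta}
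\end{equation}
for all smooth $g\in U$ and all $2$-tensors $V$ of class $C^p$. Indeed, the metrics in $U$ have uniform Sobolev constants, so the left side is at most $C\sum_{i\leq j+n}\|\nabla^iV\|_{L^2_g}$. Hamilton's inequality \cite[Corollary 12.7]{Hamilton} bounds the $i$th term by $C\|V\|_{L^2_g}^{1-i/p}\|\nabla^pV\|_{L^2_g}^{i/p}$, and any integer $p\geq(j+n)/(1-\beta)$ will do.

Taking $g=\gb$, $j=k+1$, and $\beta=3/4$, we fix an integer $l>k+1$ for which
\begin{equation}\label{eq:interp2}
 \|V\|_X\leq C\|V\|_{L^2}^{3/4}\,\|V\|_{C^l}^{1/4}.
\end{equation}
We also fix $\epsilon\in(0,1)$ so small that
\[
 B=\{\,g\in C^l(S^2T^*M) \mid \|g-\gb\|_{C^l}\leq\epsilon\,\}
\]
lies in $U$. For $g\in B$, the norms $\|\cdot\|_{C^l_g}$ and $\|\cdot\|_{C^l}$ are uniformly equivalent.

\begin{lemma}\label{lem:taylor}
Suppose that $g_*\in B$ and $S(g_*)=0$, and put $A=2DS_{g_*}$. Then $(Av,h)_{g_*}=(v,Ah)_{g_*}$ for all $v,h\in X$. Moreover, there is a constant $K$ such that
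\[
 \|2S(g_*+h)-Ah\|_{g_*}\leq K\|h\|_{g_*}^{3/2}\qquad\text{whenever } g_*+h\in B.
\]
\end{lemma}
\begin{proof}
Differentiate \eqref{eq:var} at $g_*$ in the direction $v$. The term in which the derivative falls on the inner product vanishes, since $S(g_*)=0$. Thus $(Av,h)_{g_*}=-2D^2\mu_{g_*}(v,h)$, which is symmetric in $v$ and $h$. If $g_*+h\in B$, then $\|h\|_{C^l}\leq2\epsilon$, so Taylor's theorem and \eqref{eq:interp2} give
\[
 \|2S(g_*+h)-Ah\|_{C^0}\leq C\|h\|_X^2\leq C\|h\|_{L^2}^{3/2}.\qedhere
\]
\end{proof}

\section{Estimating a Dirichlet quotient}\label{sec:quotient}
The next lemma is the source of the lower bound. The usual form of the argument would require the relative error $K\|h\|^{1/2}$ to be square-integrable in time, which we do not know. We avoid this requirement by adding $\|h\|$ to the Dirichlet quotient.

\begin{lemma}\label{lem:ode}
Let $X$ be a Banach space continuously embedded in a real Hilbert space $H$ with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $A:X\to H$ be a bounded linear map with $(Au,v)=(u,Av)$ for all $u,v\in X$. Suppose that $h\in C^1([a,\infty);X)$ is bounded in $H$ and satisfies
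\[
 \|h'+Ah\|\leq K\|h\|^{3/2}.
\]
If $h(a)\neq0$, then there is $m>0$ such that $\|h(t)\|\geq\|h(a)\|e^{-m(t-a)}$ for all $t\geq a$.
\end{lemma}
\begin{proof}
Put $r=\|h\|$ and $r_0=\sup r$, and let $[a,b)$ be the maximal interval on which $r>0$. On this interval, set
\[
 N=\frac{(Ah,h)}{r^2},\qquad w=Ah-Nh,\qquad E=h'+Ah.
\]
Then $(w,h)=0$ and $h'=E-w-Nh$. Hence
\begin{equation}\label{eq:r}
 |r'+Nr|=\frac{|(E,h)|}{r}\leq Kr_0^{1/2}r
\end{equation}
and, by the symmetry of $A$,
\[
 N'=\frac{2(h',w)}{r^2}=\frac{2(E,w)-2\|w\|^2}{r^2}\leq\frac{\|E\|^2}{2r^2}\leq\frac{K^2}{2}r.
\]
With $L=Kr_0^{1/2}+K^2/2$, these combine to give
\[
 (N+r)'\leq(L-N)r.
\]
The right side is negative whenever $N+r>L+r_0$. Therefore
\[
 N\leq N+r\leq N_0:=\max\{N(a)+r(a),\,L+r_0\}.
\]
Now \eqref{eq:r} gives $r'\geq-(N_0+L)r$. This proves the estimate on $[a,b)$ with $m=N_0+L$, and the estimate forces $b=\infty$.
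\end{proof}

\section{Bounding the rate of convergence}\label{sec:rate}
For a solution $g(t)$ of \eqref{eq:nrf}, we write $Q(t)=\mu(\gb)-\mu(g(t))$. This function is nonincreasing, and it is unchanged if $g(t)$ is pulled back by diffeomorphisms.

\subsection{Convergence of the modified flow}
The following is the \L{}ojasiewicz argument of Sun--Wang \cite[Lemma 3.2]{SunWang}; compare \cite[Proposition 5.2]{Kotschwar}. We include the proof. Since we may assume closeness to $\gb$ in as many derivatives as we like, no short-time stability theorem is needed.

\begin{proposition}\label{prop:conv}
There are an integer $q>l$ and constants $\delta,\gamma,C>0$ with the following property. Let $g(t)$ solve \eqref{eq:nrf} on $[a,\infty)$, with $\|g(a)-\gb\|_{C^q}<\delta$ and $Q\geq0$. Then there is a smooth family $\psi_t\in\Diff(M)$, with $\psi_a=\operatorname{Id}$, such that $\gt(t)=\psi_t^*g(t)$ lies in $B$ and solves \eqref{eq:mrf} for all $t\geq a$. Moreover, there is $g_\infty\in B$ with $S(g_\infty)=0$ and
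\begin{equation}\label{eq:dist}
 \|\gt(t)-g_\infty\|_{C^l}\leq CQ(t)^{\gamma},\qquad t\geq a.
\end{equation}
\end{proposition}
\begin{proof}
Choose $\beta\in(0,1)$ so close to $1$ that $\gamma=1-(2-\beta)\theta$ is positive. Let $p$ be given by \eqref{eq:interp} for this $\beta$ and $j=l$, put $q=p+4$, and assume $\delta<\epsilon/2$. Construct $\psi_t$ and $\gt(t)$ as in Section \ref{sec:entropy}, starting from $\psi_a=\operatorname{Id}$. Let $T>a$ be the supremum of the times up to which $g(t)$ stays in $\Oc$ and $\gt(t)$ stays in $B$. We abbreviate $S=S(\gt(t))$. The constants below do not depend on $T$, on $\delta$, or on the solution.

On $[a,T)$, the curvature of $g(t)$ is bounded and its injectivity radius is bounded below, because $\gt(t)\in B$. At $t=a$ we also have $|\nabla^j\Rm|\leq C$ for $j\leq q-2$. These bounds persist on $[a,T)$ by the usual induction: if they hold below order $j$, then $F=|\nabla^j\Rm|^2+\Lambda|\nabla^{j-1}\Rm|^2$ satisfies $(\partial_t-\Delta)F\leq C-F$ for large $\Lambda$, and the maximum principle applies. The minimizer is already bounded in $C^2$, so Schauder estimates for \eqref{eq:el} in harmonic coordinates bound its covariant derivatives up to order $p+2$. All of these bounds are invariant under diffeomorphisms. Hence $\|S\|_{C^p_{\gt}}\leq C$, and \eqref{eq:interp} gives
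\[
 \|\partial_t\gt\|_{C^l}\leq C\|S\|_{C^l_{\gt}}\leq C\|S\|_{\gt}^{\beta}.
\]

Recall that $Q'=-2\|S\|_{\gt}^2$. Wherever $Q>0$, inequality \eqref{eq:ls} yields
\[
 -\left(Q^{\gamma}\right)'=2\gamma\,Q^{-(2-\beta)\theta}\|S\|_{\gt}^2\geq C^{-1}\|S\|_{\gt}^{\beta}.
\]
If $Q$ reaches zero, then $Q$ and $S$ vanish from that time on. In either case,
\begin{equation}\label{eq:length}
 \int_t^T\|\partial_s\gt\|_{C^l}\,ds\leq CQ(t)^{\gamma},\qquad a\leq t<T.
\end{equation}
Since $Q(a)\leq C\delta$ by \eqref{eq:lip}, we can fix $\delta$ so small that
\begin{equation}\label{eq:inside}
 \|\gt(t)-\gb\|_{C^l}\leq\delta+C\delta^{\gamma}\leq\epsilon/2,\qquad a\leq t<T.
\end{equation}

Suppose that $T<\infty$. As $t\nearrow T$,
\[
 \|\psi_t^*g(T)-\gt(t)\|_{C^l}\leq C\|g(T)-g(t)\|_{C^l_{g(t)}}\longrightarrow0.
\]
Thus $\psi_t^*g(T)\in B$ for $t$ near $T$, and so $g(T)\in\Oc$. Then $\psi_t$ and $\gt(t)$ continue smoothly past $T$, and by \eqref{eq:inside} the latter remains in $B$ a little longer. This contradiction shows that $T=\infty$.

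By \eqref{eq:length}, $\gt(t)$ converges in $C^l$ to some $g_\infty\in B$ satisfying \eqref{eq:dist}. Finally, $\|S(\gt(t))\|_{C^0}$ is integrable in $t$ and tends to $\|S(g_\infty)\|_{C^0}$, so $S(g_\infty)=0$.
\end{proof}

\subsection{A lower bound for the entropy deficit}
We now apply Lemma \ref{lem:ode} to the difference between $\gt(t)$ and its limit.

\begin{proposition}\label{prop:lower}
Let $g(t)$ and $\psi_t$ be as in Proposition \ref{prop:conv}.
\begin{enumerate}
\item[(a)] If $Q(a)=0$, then $\psi_t^*g(t)=g(a)$ for all $t\geq a$.
\item[(b)] If $Q(a)>0$, then there are $c,m>0$ such that $Q(t)\geq ce^{-mt}$ for all $t\geq a$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (a), $Q$ vanishes identically on $[a,\infty)$, so $\gt(t)$ is constant by \eqref{eq:dist}.

In case (b), put $h(t)=\gt(t)-g_\infty$. By \eqref{eq:ls} we have $S(\gt(a))\neq0$, and hence $h(a)\neq0$. Since $h'=-2S(g_\infty+h)$, Lemma \ref{lem:taylor} with $g_*=g_\infty$ shows that Lemma \ref{lem:ode} applies, with $H$ the space of square-integrable symmetric $2$-tensors under $(\cdot,\cdot)_{g_\infty}$. Together with \eqref{eq:dist}, it gives, for some $m_0>0$,
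\[
 \|h(a)\|_{g_\infty}e^{-m_0(t-a)}\leq\|h(t)\|_{g_\infty}\leq CQ(t)^{\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:lip}, for all large $i$,
\begin{equation}\label{eq:Qti}
 |Q(t_i)|\leq C\|\phi_i^*g(t_i)-\gb\|_{L^2}.
\end{equation}
Thus $Q(t_i)\to0$, and $Q\geq0$ by monotonicity. Let $G$ be the set of times $a\geq0$ such that $\|\phi^*g(a)-\gb\|_{C^q}<\delta$ for some $\phi\in\Diff(M)$. This set is open in $[0,\infty)$ and contains $t_i$ for large $i$. For each $a\in G$, Proposition \ref{prop:lower} applies to the solution $\phi^*g(t)$ on $[a,\infty)$.

Suppose first that $Q(a)>0$ for some $a\in G$. Then Proposition \ref{prop:lower}(b) and \eqref{eq:Qti} give the inequality in (i) for all large $i$. They also give $Q>0$ on $[a,\infty)$, and hence on $[0,\infty)$, so $\phi_i^*g(t_i)\neq\gb$ for every $i$. Decreasing the constant takes care of the finitely many remaining indices.

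Suppose instead that $Q$ vanishes on $G$. We use the fact that if two sequences of metrics on $M$ are termwise isometric and converge smoothly, then their limits are isometric. (The isometries subconverge by the Arzel\`a--Ascoli theorem to a distance-preserving bijection, which is smooth by the Myers--Steenrod theorem.) For $a\in G$, Proposition \ref{prop:lower}(a) shows that $g(t_i)$ is isometric to $g(a)$ for large $i$, so $g(a)$ is isometric to $\gb$. Letting $a$ tend to $b=\inf G$ within $G$, we see that $g(b)$ is also isometric to $\gb$. Thus $b\in G$, and $b=0$ because $G$ is open in $[0,\infty)$. Choose $\phi$ with $\phi^*g(0)=\gb$, and apply Proposition \ref{prop:lower}(a) to $\phi^*g(t)$ on $[0,\infty)$. This gives (ii), with $\Phi_t=\phi\circ\psi_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ache} A. G. Ache, \emph{On the uniqueness of asymptotic limits of the Ricci flow}, arXiv:1211.3387.

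\bibitem{AgmonNirenberg} S. Agmon and L. Nirenberg, \emph{Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space}, Comm. Pure Appl. Math. \textbf{20} (1967), 207--229.

\bibitem{BardosTartar} C. Bardos and L. Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. \textbf{50} (1973), 10--25.

\bibitem{CohenLees} P. J. Cohen and M. Lees, \emph{Asymptotic decay of solutions of differential inequalities}, Pacific J. Math. \textbf{11} (1961), 1235--1249.

\bibitem{FIN} M. Feldman, T. Ilmanen, and L. Ni, \emph{Entropy and reduced distance for Ricci expanders}, J. Geom. Anal. \textbf{15} (2005), 49--62.

\bibitem{GGH} M. Ghisi, M. Gobbino, and A. Haraux, \emph{A description of all possible decay rates for solutions of some semilinear parabolic equations}, J. Math. Pures Appl. (9) \textbf{103} (2015), 868--899.

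\bibitem{Hamilton} R. S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem{HaslhoferMueller} R. Haslhofer and R. M\"uller, \emph{Dynamical stability and instability of Ricci-flat metrics}, Math. Ann. \textbf{360} (2014), 547--553.

\bibitem{Ivey} T. Ivey, \emph{Ricci solitons on compact three-manifolds}, Differential Geom. Appl. \textbf{3} (1993), 301--307.

\bibitem{Kotschwar} B. Kotschwar, \emph{On the maximal rate of convergence under the Ricci flow}, arXiv:2001.01272.

\bibitem{Kroencke} K. Kr\"oncke, \emph{Stability of Einstein metrics under Ricci flow}, Comm. Anal. Geom. \textbf{28} (2020), 351--394.

\bibitem{Li} Y. Li, \emph{Parametrization of ancient Ricci flows with smooth compact tangent shrinkers}, arXiv:2610.30939.

\bibitem{MHS} R. Martin-Hagemayer and N. \v{S}e\v{s}um, \emph{On the rate of convergence of the rescaled mean curvature flow}, arXiv:2302.06742.

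\bibitem{Perelman} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{Sesum} N. \v{S}e\v{s}um, \emph{Convergence of the Ricci flow toward a unique soliton}, arXiv:math/0405398.

\bibitem{Strehlke} N. Strehlke, \emph{A unique continuation property for the level set equation}, Int. Math. Res. Not. IMRN (2020).

\bibitem{SunWang} S. Sun and Y. Wang, \emph{On the K\"ahler-Ricci flow near a K\"ahler-Einstein metric}, J. Reine Angew. Math. \textbf{699} (2015), 143--158.

\end{thebibliography}

\end{document}
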